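\documentclass[a4paper,11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\bD}{\bar D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}
\newcommand{\K}{\mathbb K}
\newcommand{\e}{{\rm e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\im}{\mathop{\rm im}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\par\noindent {\LARGE\bf
Classification of hyperbolic equations\\ with generalized symmetries of arbitrary order
\par}

\vspace{8mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
We classify the equations $u_{xy}=F(x,y,u,u_x,u_y)$ that have no characteristic integrals
and admit a generalized symmetry of order at least two in each characteristic direction.
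Nothing else is assumed about the order or the form of the symmetries.
Locally and up to point transformations, such an equation either belongs to one of four linearizable families
or has one of nine explicit autonomous forms.
Each of these nine is mapped to the sinh-Gordon or the Tzitzeica equation by a substitution of order at most one.
This solves the symmetry classification problem for integrable hyperbolic equations without characteristic integrals.
}\vspace{4mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Generalized symmetries~\cite{Olver1993} give rise to two kinds of problems.
The first is to find all such symmetries of a given equation.
For the Klein--Gordon equation $u_{xy}=u$ this was done by Opanasenko and Popovych~\cite{OP2020}.
The second is to find all equations in a given class that have symmetries of higher order.
It is the basis of the symmetry approach to integrability,
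which has produced complete lists for many classes of evolution equations~\cite{MSS1991,SW1998}.

The first result of the second kind concerned hyperbolic equations.
Zhiber and Shabat~\cite{ZS1979} showed that the only nonlinear equations $u_{xy}=F(u)$ with higher symmetries
are the Liouville, sinh-Gordon and Tzitzeica equations.
They later treated the systems $u_x=p(u,v)$, $v_y=q(u,v)$~\cite{ZS1984}.
For the class $u_{xy}=F(u,u_x,u_y)$, where one requires symmetries in both characteristic directions,
the problem has remained open; see \cite[Section~1]{MS2011} and \cite[Open problem~2.1]{Sokolov2017}.
One difficulty is that the orders of the symmetries are unknown,
and so are the orders of the conserved densities in the integrability conditions.
Equations with a characteristic integral, such as the Liouville equation, reduce to ordinary differential equations
and are the subject of a separate theory~\cite{Zhiber1995,ZhS2001}.
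The equations of interest for soliton theory are those without such integrals.

We solve the problem for equations without characteristic integrals in the wider class
\[
\E\colon\quad u_{xy}=F(x,y,u,u_x,u_y).
\]
We work locally over the complex field. Two equations are called \emph{equivalent} if they are related by a transformation
$\tilde x=X(x)$, $\tilde y=Y(y)$, $\tilde u=U(x,y,u)$, possibly composed with the permutation of~$x$ and~$y$.
Theorem~\ref{thm:main} states that an equation without characteristic integrals
that has a symmetry of order at least two in each direction is equivalent to a member of one of the two lists below.

The first list consists of linearizable equations.
Let $\psi$ be the general solution of a linear equation $\psi_{xy}=l_1(x,y)\psi_x+l_2(x,y)\psi_y+l_0(x,y)\psi$.
Let $z$ be the potential of a conservation law of this equation such that
$z_x$ is a quadratic form in $(\psi,\psi_x)$ and $z_y$ is a quadratic form in $(\psi,\psi_y)$,
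with coefficients depending on $(x,y)$.
The list contains the equations of the form~$\E$ satisfied by
\begin{gather}
u=\psi,\tag{L1}\label{L1}\\
u=\psi_x/\psi,\tag{L2}\label{L2}\\
u=z/\psi^2,\tag{L3}\label{L3}
\end{gather}
and the Goursat equations, for which $\sqrt{u_x}$ satisfies a linear equation,
\begin{gather}
u_{xy}=l(x,y)\sqrt{u_xu_y}.\tag{L4}\label{L4}
\end{gather}

For the second list, let $f(v)=\sinh v$ or $f(v)=(\e^v+\e^{-2v})/3$, and put $g=f'\circ f^{-1}$.
Thus $g=g(p)$ satisfies $g^2=p^2+1$ or $(g+2p)^2(p-g)=1$, respectively.
The list is
\begin{gather}
u_{xy}=f(u),\tag{N1}\label{N1}\\
u_{xy}=u\,g(u_x),\tag{N2}\label{N2}\\
u_{xy}=g(u_x)\sqrt{u_y},\tag{N3}\label{N3}\\
u_{xy}=S(u)\,g(u_x)\,g(u_y),\tag{N4}\label{N4}\\
u_{xy}=\sqrt{u_x^2+1}\,\sinh u.\tag{N5}\label{N5}
\end{gather}
Here $S''=2S^3+CS$ with a constant~$C$ for the first choice of~$f$, and $S''=2SS'+4S^3$ for the second.

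The closest earlier results concern autonomous equations and symmetries of a fixed order.
Meshkov and Sokolov~\cite{MS2011} found all equations whose symmetries in both directions
are integrable evolution equations of order three.
Garifullin~\cite{Garifullin2025} obtained a list of four equations with symmetries of order five.
Equations of sine-Gordon and Tzitzeica type were constructed in~\cite{BZ1998,BZP2002,ZhS2001},
and first-order substitutions into equations $v_{xy}=F(v)$ were classified in~\cite{KPZ2012}.
We claim no novelty for the equations in the two lists, and we refer to these papers for their integrability.
What is new is that the lists are complete for symmetries of every order and for arbitrary dependence on~$x$ and~$y$.

The paper is organized as follows.
In Section~\ref{sec:cond} we derive two integrability conditions and divide the equations into those of affine and of translation type.
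In Section~\ref{sec:lead} we show that a symmetry is polynomial in suitable variables and study its leading term.
This step removes the dependence on the order.
Sections~\ref{sec:affine} and~\ref{sec:transl} treat the two types,
and the results are combined in Section~\ref{sec:class}.
In Section~\ref{sec:concl} we review the method and the remaining questions.

\section{Integrability conditions}\label{sec:cond}

All functions are holomorphic. We shrink their domains whenever convenient, so the conclusions hold near generic points.
Coordinates on the infinite prolongation of~$\E$ are $x$, $y$, $u$, $u_k=\p_x^ku$ and $\bar u_k=\p_y^ku$, $k\geqslant1$.
We write $p=u_1$ and $q=\bar u_1$, and denote by $D$ and~$\bD$ the total derivatives in~$x$ and~$y$ restricted to~$\E$.
Let $\F$ be the algebra of functions of finitely many coordinates, and let $\K$ be the field of meromorphic functions of~$x$.

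The \emph{$x$-order} of $w\in\F$ is the largest~$k$ with $w_{u_k}\ne0$, or zero if there is none. The $y$-order is defined similarly.
By $\F_m$ we denote the functions of $x$-order at most~$m$ and of any $y$-order.
Then $\bD\F_m\subset\F_m$ and $D\F_m\subset\F_{m+1}$.
If $c$ and $(\bD+c)w$ have $y$-order at most one, then $w$ has $y$-order zero. We use this fact without mention.

A \emph{characteristic integral} is a solution of $\bD w=0$ that is not a function of~$x$ alone,
or a solution of $Dw=0$ that is not a function of~$y$ alone.
A \emph{symmetry} is a solution $\eta\in\F$ of
\begin{gather}\label{eq:det}
D\bD\eta=F_pD\eta+F_q\bD\eta+F_u\eta.
\end{gather}
It defines a derivation $w\mapsto\dot w$ of~$\F$ with $\dot x=\dot y=0$ and $\dot u=\eta$ that commutes with $D$ and~$\bD$.

We call $\E$ \emph{admissible} if it has no characteristic integrals on any open set
and has, on a common domain, a symmetry of $x$-order at least two and a symmetry of $y$-order at least two.
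From now on $\E$ is admissible, and $\eta$ is a symmetry of $x$-order $n\geqslant2$.
Every statement has a \emph{mirror} version, obtained by permuting~$x$ and~$y$.

The first lemma is the standard formal symmetry argument; cf.~\cite{MS2011,MSS1991,Zhiber1995}.
Put $\eta_k=\eta_{u_k}$, and let $h=F_u+F_pF_q-DF_p$ be the Laplace invariant of~\eqref{eq:det}.

\begin{lemma}\label{lem:cond}
{\rm(i)} For $k\geqslant1$, the function $\bD\eta_k$ is a polynomial in $F_u$, $F_p$, $F_q$, the $\eta_i$ with $i>k$, and their $D$-derivatives.

{\rm(ii)} We have $\eta_n=\delta(x)^n$ for some function~$\delta$, and $DF_p=\bD\rho$ for some $\rho\in\F$.

{\rm(iii)} If $n\geqslant3$, then $D(\delta h)\in\bD\F$.
\end{lemma}

\begin{proof}
Consider the pseudodifferential series $\mathsf B=(D-F_q)^{-1}(F_pD+F_u)=F_p+hD^{-1}+\cdots$.
Put $w_*=\sum_{k\geqslant1}w_{u_k}D^k$, and let $\approx$ denote equality modulo series of nonpositive order.
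Since $[\p_{u_k},D]=\p_{u_{k-1}}$ for $k\geqslant2$, equation~\eqref{eq:det} gives $(\bD\eta)_*\approx\mathsf B\eta_*$.

On functions of $y$-order at most one, the map $w\mapsto w_*+w_u+w_q\mathsf B$ takes $D$ to left multiplication by~$D$,
as one checks on the coordinates. Hence $(\bD u_i)_*=(D^iq)_*\approx D^i\mathsf B$.
Computing $(\bD\eta)_*$ by the chain rule, we obtain
\[
\sum_{k\geqslant1}(\bD\eta_k)D^k\approx[\mathsf B,\eta_*].
\]
This proves (i) and $\bD\eta_n=0$. A change of~$x$ makes $\eta_n=1$ and replaces $h$ by~$\delta h$.
The next two coefficients are then
\[
\bD\eta_{n-1}=-nDF_p,\qquad
\bD\eta_{n-2}=-\tbinom n2D^2F_p-(n-1)\eta_{n-1}DF_p-nDh,
\]
where the second equation requires $n\geqslant3$.
By the first equation, the first two summands in the second one lie in~$\bD\F$.
\end{proof}

We say that $\E$ is of \emph{translation type} in the $x$-direction if $F_p\in\bD\F$ on some open set, to which we then restrict ourselves.
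Otherwise $\E$ is of \emph{affine type}. When no direction is named, the $x$-direction is meant.

We need the nonlinear Laplace transformation; cf.~\cite{SS1995}.
Suppose that $F_{qq}=0$, and choose $P(x,y,u,p)$ with $P_p\ne0$ and $P_u+F_qP_p=0$.
Then $\bD P=G(x,y,u,P)$.
Here $G_u\ne0$, since otherwise a first integral of $P_y=G$ would be a characteristic integral.
Hence $u$ is a function of $(x,y,P,P_y)$, and $P$ satisfies an equation~$\E^+$ of our class, which is affine in~$P_x$.
The mirror construction $\E\mapsto\E^-$ is defined when $F_{pp}=0$. The two constructions are mutually inverse up to equivalence.

\begin{lemma}\label{lem:Laplace}
The transformations $\E\mapsto\E^\pm$ preserve admissibility and the types in both directions.
\end{lemma}

\begin{proof}
The equations $\E$ and $\E^+$ have the same algebra~$\F$ and the same $D$ and~$\bD$.
The relations $\dot P=P_pD\eta+P_u\eta$ and $(\bD-G_P)\dot P=G_u\eta$ show that orders of symmetries that are at least two are preserved.
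The function $F_p$ is replaced by $G_P=F_p+\bD\ln P_p$, so the type in the $x$-direction is preserved.
The mirror argument, applied to the inverse transformation, gives the rest.
\end{proof}

A function $P(x,y,u,p)$ with $P_p\ne0$ is called an \emph{adapted variable} if
\[
\bD P=aP+b,\qquad a=a(x,y,u,q),\quad b=b(x,y,u,q).
\]
In this case $a=F_p+\bD\ln P_p$, and $P_1=DP$ satisfies $\bD P_1=aP_1+\Phi$, where $\Phi=P\,Da+Db$.
We differentiate the last equation with respect to~$p$ and use $(DF)_p=h+2DF_p$. This gives
$\Phi_P=h+\bD\big(2\rho+(P_1)_p/P_p\big)$. Therefore,
\begin{gather}\label{eq:C1}
D(\delta\Phi_P)\in\bD\F\quad\mbox{if}\quad n\geqslant3.
\end{gather}

\begin{lemma}\label{lem:adapted}
{\rm(i)} An equation of affine type has an adapted variable.
For any such variable, the operators $\bD+ja$, $j\in\mathbb Z\setminus\{0\}$, are injective,
and $Da=\bD\beta$ for some $\beta(x,y,u,P)$.

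{\rm(ii)} An equation of translation type either has an adapted variable with $a=0$,
or has a function~$v$ of $x$-order $m\geqslant2$ such that $\bD v=F_p$ and $\e^v-u_m\in\F_{m-1}$.
\end{lemma}

\begin{proof}
On $\F_k$, $k\geqslant1$, we have $\p_{u_k}\bD=(\bD+F_p)\p_{u_k}$.

(i) A nonzero solution of $(\bD+jF_p)w=0$ would give $F_p=-\bD\ln w/j$, so these operators are injective for $j\ne0$.
Differentiating $\bD\rho=DF_p$ with respect to the highest derivative, we find in turn that $\rho\in\F_2$,
that $\alpha=\rho_{u_2}$ satisfies $(\bD+F_p)\alpha=F_{pp}$, and that $\alpha\in\F_1$.
Choose $P$ with $P_{pp}=-\alpha P_p$.
Then $\p_P\bD P=F_p+\bD\ln P_p$ does not depend on~$p$, so $P$ is adapted.
For any adapted variable, $\bD+ja$ is conjugate to $\bD+jF_p$, and $\beta=\rho+D\ln P_p$ satisfies $\bD\beta=Da\in\F_1$.
Injectivity gives $\beta\in\F_1$.

(ii) Let $F_p=\bD v$. If $v\in\F_1$, then $P=\int\e^{-v}\,{\rm d}p$ is adapted with $a=0$.
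If $v$ has $x$-order $m\geqslant2$, then $(\bD-F_p)\e^v=0$ implies $\bD(\e^v)_{u_m}=0$.
Adding a function of~$x$ to~$v$, we get $(\e^v)_{u_m}=1$.
\end{proof}

\section{Leading terms of symmetries}\label{sec:lead}

Let $v$ be one of the functions from Lemma~\ref{lem:adapted}, with $v=P$ and $m=1$ for an adapted variable.
In all cases $\bD v=av+b$ with $a,b\in\F_{m-1}$, and $a=0$ for the translation type.
We use $v_k=D^kv$, $k\geqslant0$, as coordinates in place of $u_{m+k}$, and consider the ring
\[
\R=\F_m[v_1,v_2,\dots].
\]
We give $v_k$ the \emph{weight}~$k$ and the coefficients the weight zero.
The weight of a polynomial is the largest weight of its terms, and the terms of this weight form its \emph{leading part}.

On~$\R$ we have $D=D_1+D_0$, where $D_1=\sum_{k\geqslant0}v_{k+1}\p_{v_k}$ and $D_0$ is a derivation of~$\F_m$ acting on coefficients.
The operator~$D_1$ is injective on homogeneous polynomials of positive weight.
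For $k\geqslant1$, the weight of $\bD v_k-av_k$ is less than~$k$. Hence $\bD$ does not raise weights.

\begin{lemma}\label{lem:poly}
{\rm(i)} If $w\in\F$ and $\bD w\in\R$, then $w\in\R$.

{\rm(ii)} We have $\eta\in\R$. Let $N\geqslant n$ be the weight of~$\dot v$ and let $T$ be its leading part.
For each $w\in\F_m$, the weight of $\dot w-w_vT$ is less than~$N$.

{\rm(iii)} We have $(u_m)_vT\in D_1\R$. If $m\geqslant2$, then $(u_m)_vT\in D_1^2\R$.
\end{lemma}

\begin{proof}
(i) We show by induction on~$k$ that $w\in\F_{m+k}$ and $(\bD+ja)w\in\R$, $j\geqslant0$, imply $w\in\R$.
For large~$d$, the function $\p_{v_k}^dw$ is annihilated by $\bD+(j+d)a$ and so lies in~$\K$.
Hence $w=\sum_iw_iv_k^i$ is a finite sum with $w_i\in\F_{m+k-1}$, and
\[
\big(\bD+(j+i)a\big)w_i+(i+1)(\bD v_k-av_k)w_{i+1}\in\R.
\]
Descending on~$i$ and using the induction hypothesis, we get $w_i\in\R$.

(ii), (iii) By (i) and Lemma~\ref{lem:cond}(i), the functions $\eta_n,\dots,\eta_1$ lie in~$\R$.
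All $u_k$ lie in~$\R$ as well. Hence so do all $\eta_{v_k}$, $k\geqslant1$, and $\eta$ itself.
The weights of $\dot u_k=D^k\eta$ are nondecreasing in~$k$, and they increase by one at each step once they are positive.
The weight of $\dot u_{m-1}$ is positive since $n\geqslant2$.
Therefore $\dot u_k$ with $k<m$ and all $\bD^k\eta$ have lower weight than~$\dot u_m$.
This proves (ii) and shows that the leading part of $\dot u_m$ is $(u_m)_vT$.
Part (iii) follows from $\dot u_m=D\dot u_{m-1}$ and $\dot u_m=D^2\dot u_{m-2}$.
\end{proof}

Note that $\dot v$ depends on no $v_k$ with $k>n$, and that $\p\dot v/\p v_n=\eta_n$.
Thus $N=n$ whenever $T$ contains the linear term~$v_N$.

We use the symbolic representation of Gelfand and Dikii~\cite{GD1975}; see also~\cite{SW1998}.
The symbol of $v_{k_1}\cdots v_{k_d}$ is the symmetrization of $\xi_1^{k_1}\cdots\xi_d^{k_d}$.
Symbols of elements of $\im D_1$ vanish when $\xi_1+\dots+\xi_d=0$. In particular, for $N\geqslant2$,
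\begin{gather}\label{eq:symb}
v^{d-1}v_N\in\im D_1\quad\mbox{only if}\quad d=1,\ \mbox{or $d=2$ and $N$ is odd}.
\end{gather}

For a function $\theta$ of~$v$, put $X_\theta=\sum_{k\geqslant1}(D_1^{k-1}\theta)\p_{v_k}$.
A polynomial $T\in\mathbb C[v_1,v_2,\dots]$ is a symmetry of $v_{xy}=\theta(v)$ if and only if
\begin{gather}\label{eq:KG}
D_1X_\theta T=\theta'T.
\end{gather}
We rely on two published results about this equation.
\begin{itemize}\itemsep=0ex
\item Every symmetry of $v_{xy}=v$ is the sum of a linear symmetry and a function of $(x,y)$~\cite{OP2020}.
\item If \eqref{eq:KG} has a solution of order at least two, then $\theta$ is affine
or has the form $C_1\e^{\alpha v}+C_2\e^{\ve\alpha v}$ with constants $C_1$, $C_2$, $\alpha$ and with $\ve\in\{-1,-2\}$~\cite{ZS1979};
see also \cite[Section~21.2]{Ibragimov1985}.
\end{itemize}

Put $U=v_2-v_1^2/2$ and $U_i=D_1^iU$. For a polynomial $K$ in the~$U_i$, let $\ell_K=\sum_iK_{U_i}D_1^i$.

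\begin{lemma}\label{lem:alg}
Let $T\in\mathbb C[v_1,v_2,\dots]$ be nonzero and homogeneous of weight $N\geqslant2$,
and let $V=\{\theta(v)\mid\theta'T\in\im D_1\}$.

{\rm(i)} The space $V$ is finite-dimensional and invariant under~$\p_v$. If $T$ has a linear term, then $\dim V\leqslant3$.

{\rm(ii)} If \eqref{eq:KG} holds for $\theta=1$, then $V$ consists of polynomials.

{\rm(iii)} If \eqref{eq:KG} holds for $\theta=\e^v$, then $N\geqslant3$ and $\e^vT\notin\im D_1^2$.
Moreover, $K=(D_1-v_1)D_1T$ is a polynomial in the~$U_i$,
and $\ell_K\e^{\gamma v}\ne\gamma\e^{\gamma v}T$ whenever $2\gamma\notin\{0,-1,-2,\dots\}$.

{\rm(iv)} Let \eqref{eq:KG} hold on a finite-dimensional $\p_v$-invariant space~$W$ with $\dim W\geqslant2$.
Then $T$ has a linear term, and $W=\langle1,v\rangle$ or $W=\langle\e^{\alpha v},\e^{\ve\alpha v}\rangle$.
No nonconstant element of $\mathbb C[v_1,v_2,\dots]$ is annihilated by all~$X_\theta$, $\theta\in W$.
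\end{lemma}

\begin{proof}
We first note that if $J\in\mathbb C[v_1,v_2,\dots]$ is homogeneous of weight at least two and $\e^{\gamma v}J=D_1\Sigma$,
then $(\p_v-\gamma)\Sigma=0$ for the homogeneous choice of~$\Sigma$.
Thus $J=(D_1+\gamma v_1)\sigma$ with $\sigma\in\mathbb C[v_1,v_2,\dots]$.

(i) Applying the Euler operator, we see that $V$ is defined by linear ordinary differential equations with constant coefficients.
Suppose that they are all trivial. Then $T=D_1\sigma$, and $\theta'T+\theta''v_1\sigma\in\im D_1$.
So $v_1\sigma$ has the same property and the same weight as~$T$, but a lower order. Repeating this gives a contradiction.
If $\dim V\geqslant4$, then $V$ contains a function $v^d+O(v^{d+1})$ with $d\geqslant3$.
If $T$ also has a linear term, the part of lowest degree in $\theta'T$ contradicts~\eqref{eq:symb}.

(ii) Here \eqref{eq:KG} gives $T_{v_1}=0$. But $(D_1+\gamma v_1)\sigma$ has positive degree in~$v_1$ if $\gamma\ne0$ and $\sigma\ne0$.
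Hence $V$ contains no nonconstant exponential.

(iii) Write $X_{\e^v}=\e^vY$. Then $YD_1=(D_1+v_1)Y$ on $\mathbb C[v_1,v_2,\dots]$, and $Y=\p/\p v_1$ in the coordinates $v_1,U,U_1,\dots$.
Equation~\eqref{eq:KG} says that $T=(D_1+v_1)I$ with $I=YT$. Applying $Y$ gives $(D_1+2v_1)YI=0$.
So $I$ is a nonzero polynomial in the~$U_i$, as in~\cite{ZS1979}, and $N\geqslant3$.

In these coordinates $D_1v_1=U+v_1^2/2$.
If $J$ has degree~$j$ in~$v_1$, then the coefficient of $v_1^{j+1}$ in $(D_1+\gamma v_1)J$
is $\gamma+j/2$ times the top coefficient of~$J$.
Hence $I\notin\im(D_1+v_1)$, that is, $\e^vT\notin\im D_1^2$.

Next, $K=\mathsf JI$, where $\mathsf J=(D_1-v_1)D_1(D_1+v_1)=D_1^3+2UD_1+U_1$.
Therefore $\ell_K=\mathsf J\ell_I+2(D_1I)+ID_1$.
Write $\ell_I\e^{\gamma v}=\e^{\gamma v}J$. The equality $\ell_K\e^{\gamma v}=\gamma\e^{\gamma v}T$ becomes
\[
\big(D_1+(\gamma-1)v_1\big)\big(D_1+\gamma v_1\big)\big(D_1+(\gamma+1)v_1\big)J=(\gamma-2)D_1I.
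\]
For the stated values of~$\gamma$, the polynomial $(D_1+\gamma v_1)^i1$ has degree~$i$ in~$v_1$, so $J\ne0$.
If $J$ has degree~$j$, the left-hand side has degree $j+3$, because the factors
$\gamma+1+j/2$, $\gamma+(j+1)/2$ and $\gamma+j/2$ are nonzero. The right-hand side does not depend on~$v_1$.

(iv) Choose $\theta\in W$ with $\theta=v+O(v^2)$.
The part of lowest degree in~$T$ is a symmetry of $v_{xy}=v$, and so it is linear.
Now apply the Zhiber--Shabat theorem to an element generating $W$ under~$\p_v$.
Finally, if $X_\theta J=0$, then the nonconstant part~$J'$ of lowest degree in~$J$ satisfies $\sum_kv_{k-1}J'_{v_k}=0$.
This is impossible, since the summand with the least $k$ for which $J'_{v_k}\ne0$ is the only one containing~$v_{k-1}$.
\end{proof}

In the rest of this section $\E$ is of translation type. Then $a=0$, $\Phi=Db\in\F_m$, and $\p_v$ commutes with $\bD$ on~$\F_m$.
We call $w\in\F_m$ \emph{exact}, and write $w\equiv0$, if $w\in\bD\F_m$.
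A \emph{quasipolynomial} is a finite sum of \emph{components} $c_\gamma(v)\e^{\gamma v}$,
where the \emph{exponents}~$\gamma$ are distinct functions of~$x$ and the $c_\gamma$ are nonzero elements of $\F_{m-1}[v]$.
The components of an exact quasipolynomial are exact, since they are obtained from it by operators in~$\K[\p_v]$.

Let $\bD_0$ denote the action of $\bD$ on coefficients. For $w\in\R$ homogeneous of weight~$k$,
\begin{gather}\label{eq:expansion}
\bD w=\bD_0w+X_\Phi w+(\mbox{terms of weight at most }k-2).
\end{gather}
The weight of $\bD\dot v=\dot b$ is less than~$N$, so $\bD_0T=0$. This means that $T\in\K[v_1,v_2,\dots]$.
We apply Lemma~\ref{lem:alg} to~$T$ for generic fixed~$x$.

If $m\geqslant2$, then $\Phi=DF_p$ is affine in~$\e^v$.
If $m=1$, then $p\in V$ as a function of~$P$, by Lemma~\ref{lem:poly}(iii).
So $p$ is a quasipolynomial, and so is $\Phi=b_x+b_up+b_q\bD p$. Each nonzero exponent of~$\Phi$ is an exponent of~$p$.
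In both cases there is a monic polynomial $\mu\in\K[\xi]$ of least degree with
\[
\mu(\p_v)\Phi\equiv0.
\]
We shrink the domain so that this degree cannot be lowered by further shrinking.
The degree is positive, since $\Phi=\bD w$ with $w\in\F_m$ would give the characteristic integral $v_1-w$.

Let $W$ be the space of functions $\theta(v)$ with $\mu(\p_v)\theta=0$. The minimality of~$\mu$ has the following consequence.
If $E_j\in\K[v_1,v_2,\dots]$ and all coefficients of $\sum_jE_j\p_v^j\Phi$ are exact,
then $\sum_jE_j\theta^{(j)}=0$ for all $\theta\in W$.
By~\eqref{eq:expansion}, the part of weight~$N$ in $D\bD\dot v=\dot\Phi$ says that the coefficients of $D_1X_\Phi T-\Phi_vT$ are exact.
Hence \eqref{eq:KG} holds for all $\theta\in W$.

This rules out $m\geqslant2$. Indeed, in that case $W$ contains $1$ or~$\e^v$, whereas $\e^vT\in\im D_1^2$ by Lemma~\ref{lem:poly}(iii).
This contradicts Lemma~\ref{lem:alg}(ii) or~(iii).
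Thus $v=P$ is an adapted variable with $a=0$, which we call a \emph{translation variable}.
It can be multiplied by a function of~$x$ and shifted by a function of $(x,y,u)$.

Write $\mu(\p_P)\Phi=\bD w'$ and solve $\mu(\p_P)w=w'$. We obtain $w\in\F_1$ such that
\begin{gather}\label{eq:Psi}
\mu(\p_P)\Psi=0,\qquad\mbox{where}\quad\Psi=\Phi-\bD w.
\end{gather}
Below, $w$ may be any function with this property. Put $r=P_1-w$ and $Z=D_0+w\p_P$.
Then $\bD r=\Psi$, and $D=Z+r\p_P$ on~$\F_1$.
Since $\ker\bD=\K$, the function~$w$ is a quasipolynomial whose nonzero exponents are exponents of~$p$.

\begin{lemma}\label{lem:cases}
After multiplying $P$ by a function of~$x$, one of the following holds.

{\rm(a)} $\mu=\xi$, and $p$ is a polynomial in~$P$.

{\rm(b)} $\mu=\xi^2$, and $p$ is a polynomial in~$P$ of degree at most two. If the degree is two, then $n\geqslant3$.

{\rm(c)} $\mu=\xi-1$, and $p$ has the exponent~$1$ and a real constant exponent $\gamma\leqslant-1$.
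The component of $Z\Psi$ with exponent~$2$ is exact.

{\rm(d)} $\mu=(\xi-1)(\xi-\ve)$ with $\ve\in\{-1,-2\}$, $n\geqslant3$,
and $p=A_1\e^P+A_2\e^{\ve P}+A_0$, where the $A_i$ do not depend on~$P$ and $A_1A_2\ne0$.
\end{lemma}

\begin{proof}
Cases (a), (b) and (d) follow from Lemma~\ref{lem:alg}, from $p\in V$ and from~\eqref{eq:symb}.
Here we use that $1\in V$, that the nonzero roots of~$\mu$ are exponents of~$p$, and that $N=n$ if $\deg\mu\geqslant2$.

It remains to consider $\mu=\xi-1$. Then $1$ is an exponent of~$p$.
The function $\hat U=Dr-r^2/2$ has the leading part~$U$ and satisfies $\bD\hat U=\Theta$, where $\Theta=Z\Psi$.
The class of~$\Theta$ in the $\K[\p_P]$-module $\mathcal H=\F_1/(\bD\F_1+\K\Psi)$ is nonzero.
Otherwise $\hat U-\kappa(x)r-w''$ would be a characteristic integral for some $\kappa$ and some $w''\in\F_1$.

The leading part of the dot derivative of~$\hat U$ is the polynomial~$K$ from Lemma~\ref{lem:alg}(iii), of weight $N+2$.
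Subtract $K(x,\hat U,D\hat U,\dots)$ from this derivative.
The result~$K'$ has weight at most $N+1$, and
\[
\bD K'=\Theta_PT-\ell_K\Theta+(\mbox{terms of weight less than }N).
\]
By~\eqref{eq:expansion}, the part $J$ of weight $N+1$ in~$K'$ has coefficients in~$\K$,
and the coefficients of $\Theta_PT-\ell_K\Theta-X_\Phi J$ are exact.
So the coefficients of $\Theta_PT-\ell_K\Theta$ vanish in~$\mathcal H$.
It follows that $\ell_K\e^{\gamma'P}=\gamma'\e^{\gamma'P}T$ for each exponent $\gamma'$ whose component in~$\Theta$ is nonzero in~$\mathcal H$.
By Lemma~\ref{lem:alg}(iii), each such $\gamma'$ is a real nonpositive constant.

At least one such~$\gamma'$ exists. Since $\Theta=Z\Psi$, the number $\gamma=\gamma'-1$ is an exponent of~$p$.
The component of~$\Theta$ with exponent~$2$ vanishes in~$\mathcal H$, and it is exact because $\Psi$ has the exponent~$1$.
\end{proof}

\begin{lemma}\label{lem:CL}
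Let $\mu=\xi^2-c\xi-\lambda$ and $n\geqslant3$, and put $\Xi=\delta(\Psi_P-c\Psi)$.
Then $Z\Xi\equiv\kappa\Psi$ for some $\kappa\in\K$.
\end{lemma}

\begin{proof}
We have $\Xi-\delta\Phi_P\in\bD\F$ and $\Xi_P=\delta\lambda\Psi$. Hence $D\Xi=Z\Xi+\bD(\delta\lambda r^2/2)$.
By~\eqref{eq:C1} and Lemma~\ref{lem:poly}(i), $Z\Xi=\bD R$ for some $R\in\R$.
If the weight of~$R$ is positive, then its leading part~$J$ has coefficients in~$\K$.
If the weight is at least two, then \eqref{eq:expansion} also gives $X_\theta J=0$ for all $\theta\in W$, contrary to Lemma~\ref{lem:alg}(iv).
Thus $R-\kappa r\in\F_1$ for some $\kappa\in\K$.
\end{proof}

\section{Equations of affine type}\label{sec:affine}

Let $\E$ be of affine type and let $P$ be any adapted variable. We change $x$ so that $\delta=1$.
The weight of $(\bD-a)\dot P=\dot aP+\dot b$ is less than~$N$.
Hence the coefficient in~$T$ of a monomial of degree~$d$ in $P_1,P_2,\dots$ is annihilated by $\bD+(d-1)a$.
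By Lemma~\ref{lem:adapted}(i), $T=P_n$.
Now Lemma~\ref{lem:poly}(iii) and~\eqref{eq:symb} give
\[
p=p_2P^2+p_1P+p_0,\qquad p_i=p_i(x,y,u),
\]
and $n$ is odd if $p_2\ne0$.
A \emph{gauge transformation} $P\mapsto\kappa P+\nu$, with $\kappa$ and~$\nu$ depending on $(x,y,u)$,
replaces $a$ by $a+\bD\ln\kappa$ and $\beta$ by $\beta+D\ln\kappa$.

\begin{lemma}\label{lem:gauge}
Let $p_2\ne0$. One can choose $P$, $u$ and $\beta$ so that $p_2=1$, the functions $\beta$, $Da$ and $Db$ are affine in~$P$, and $p_u=2\beta$.
\end{lemma}

\begin{proof}
The elements of $D\F_0$ are at most quadratic in~$P$. Hence $(\bD+3a)\beta_{PPP}=0$, and $\beta$ is at most quadratic.
A suitable~$\kappa$ makes $\beta=\beta_1P+\beta_0$. Then $Da=A_1P+A_0$ with $A_1=(\bD+a)\beta_1$.
Write $Db=B_2P^2+B_1P+B_0$, and define the quadratic polynomial~$\sigma$ by $D_1\sigma=2PP_n$.
Since the dot commutes with~$D$, the parts of weight $n-1$ in $\dot a$, $\dot b$ and $\dot u$ are
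$A_1P_{n-1}$, $B_2\sigma+B_1P_{n-1}$ and $p_2\sigma+p_1P_{n-1}$.

The operator $\nabla=D-\beta$ commutes with $\bD-a$, so $(\bD-a)\nabla^nP=\nabla^nb$.
The function $E=\dot P-\nabla^nP-\beta_1PP_{n-1}$ has weight at most $n-1$, and
\begin{gather}\label{eq:E}
(\bD-a)E=B_2\big(\sigma-D_1^{n-1}P^2\big)+(\mbox{terms of weight at most }n-2).
\end{gather}
The monomial $P_1P_{n-2}$ occurs in $\sigma-D_1^{n-1}P^2$ with a nonzero coefficient.
Hence $B_2=(\bD+a)\omega$ for some $\omega\in\F_1$, and $\omega=\omega(x,y,u)$ because $(\bD+2a)\omega_P=0$.
The shift $P\mapsto P+\nu$ adds $(\bD+a)(p_2\nu_u)$ to~$B_2$, so we can make $B_2=0$. A change of~$u$ makes $p_2=1$.

Now \eqref{eq:E} shows that the part of weight $n-1$ in~$E$ lies in $\K P_{n-1}$.
We remove it by adding a function of~$x$ to~$\beta$.
The part of weight $n-1$ in $\dot P$ is then $\beta_1\tau-n\beta_0P_{n-1}$, where
\[
\tau=PP_{n-1}-\sum_{j=0}^{n-1}\binom n{j+1}P_jP_{n-1-j}.
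\]
The part of weight $n-1$ in $D\dot u=p_u\dot u+p_P\dot P$ gives
\[
(p_{1u}P+p_{0u})(\sigma+p_1P_{n-1})-(p_{1x}+p_{1u}p)P_{n-1}+(2P+p_1)(\beta_1\tau-n\beta_0P_{n-1})\in\im D_1.
\]
The symbol of $\sigma$ is $(\xi_1^n+\xi_2^n)/(\xi_1+\xi_2)$,
and that of $\tau$ is the symmetrization of $\big(\xi_1^n+\xi_2^n-(\xi_1+\xi_2)^n\big)/\xi_1$.
On $\xi_1+\xi_2+\xi_3=0$, the cubic part of the above expression therefore has the symbol
$\frac13(2\beta_1-p_{1u})\sum_i\xi_i^n\sum_i\xi_i^{-1}$.
On $\xi_1+\xi_2=0$, the quadratic part has the symbol $n(p_{0u}-2\beta_0)\xi_1^{n-1}$.
Both must vanish, so $p_u=2\beta$.
\end{proof}

\begin{lemma}\label{lem:parabolic}
If $p_2\ne0$, then $\E$ is equivalent to an equation~\eqref{L3}.
If in addition $F_{qq}=0$, then $\E^+$ is also equivalent to an equation~\eqref{L3}, and $\E^+$ is not affine in the $y$-derivative.
\end{lemma}

\begin{proof}
We use the normalization of Lemma~\ref{lem:gauge}.
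The coefficient of~$P^2$ in $F=\bD p$ is~$2a$. Since $Da$ and~$Db$ are affine in~$P$, the field $\p_u+2a\p_q$ annihilates $a$ and~$b$.
If $a_q=0$, then $a=a(x,y)$ and $\E$ is of translation type. So $a_q\ne0$, and we use $a$ as a coordinate in place of~$q$.
Then $b=b(x,y,a)$ and $q=2au+c(x,y,a)$.

Put $H=Da=\bD\beta$. The identity $Dq=\bD p$ reads
\begin{gather}\label{eq:compA}
q_x+2ap+q_aH=p_y+2\beta q+p_P(aP+b).
\end{gather}
Its derivative with respect to~$u$ is $4a\beta+2H+q_aH_u=4a\beta+2\bD\beta$. Hence $H_u=0$.
Since $H_u=(\bD+2a)\beta_u$, we get $\beta_u=0$.
Also $\beta_1\ne0$, since otherwise $a-\int\beta_{0y}\,{\rm d}x$ would be a characteristic integral.

The transformations $P\mapsto\kappa P+\nu$, $u\mapsto\kappa^2u+s$ with coefficients depending on $(x,y)$ preserve our normalization.
We use them to make $\beta=P$ and $p=P^2+2uP+p_0(x,y)$. Then
\begin{gather}\label{eq:CH}
P_y=a_x=aP+b(x,y,a),
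\end{gather}
and \eqref{eq:compA} splits into
\begin{gather}\label{eq:c}
ac_a=2c+2b,\qquad c_x+bc_a=p_{0y}-2p_0a.
\end{gather}

Here $\Phi_P=2\bD P+G$, where $G=ab_a-b$. As $n\geqslant3$, condition~\eqref{eq:C1} gives $DG=\bD R$.
The injectivity of $\bD+a$ and $\bD+2a$ shows that $R\in\F_1$ and $R_u=R_{PP}=0$. So $R=R_1(x,y)P+R_0(x,y)$, and
\[
aG_a=R_{1y}+aR_1,\qquad G_x+bG_a=R_{0y}+bR_1.
\]
The first equation yields $b=R_1a\ln a-R_{1y}\ln a+b_1a+b_0$, where $b_i=b_i(x,y)$.
The coefficient of $a^{-1}\ln a$ in the second one gives $R_{1y}=0$.
By the first equation in~\eqref{eq:c}, $c+2R_1a\ln a$ is a polynomial in~$a$.
The coefficient of $a\ln^2a$ in the second equation in~\eqref{eq:c} then gives $R_1=0$. Thus
\[
b=b_1a+b_0,\qquad c=c_2(x,y)a^2-2b_1a-b_0.
\]
Define $\psi$ by $\psi_x=-P\psi$ and $\psi_y=-a\psi$, and put $z=u\psi^2$. Then
\[
\psi_{xy}=b_1\psi_y-b_0\psi,\qquad z_x=\psi_x^2+p_0\psi^2,\qquad z_y=c_2\psi_y^2+2b_1\psi\psi_y-b_0\psi^2,
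\]
which is~\eqref{L3}.

If $F_{qq}=0$, then $a$ is affine in~$q$. So $c_2=0$, and \eqref{eq:c} gives $p_0=b_{1x}+b_1^2$.
The function $l=b_0+b_{1y}=(\bD-a)(P+b_1)$ is nonzero.
Put $\tilde\psi=\psi_x-b_1\psi$ and $\tilde z=z-b_1\psi^2$.
Then $\tilde\psi_y=-l\psi$, the function $\tilde\psi$ satisfies a linear equation, $\tilde z_x=\tilde\psi^2$ and $\tilde z_y=-\tilde\psi_y^2/l$.
For $\tilde u=\tilde z/\tilde\psi^2=(u-b_1)/(P+b_1)^2$ we find $\tilde u_y=-Q^2/l-2\tilde uQ$, where $Q=l/(P+b_1)$.
This does not contain~$q$, so $\E^+$ is the equation for~$\tilde u$.
The coefficient of~$\tilde u_x$ in it is $\tilde u_y/\tilde u-Q$, which is not affine in~$\tilde u_y$.
\end{proof}

\begin{proposition}\label{pro:affine}
An admissible equation of affine type is equivalent to \eqref{L2} or~\eqref{L3}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:parabolic}, we may assume that $p_2=0$. Then $F_{pp}=0$.
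We pass to $\E_1=\E^-$, which is affine in~$q$, and let all notation refer to~$\E_1$.
The functions $a$ and~$b$ are affine in~$q$, and a gauge transformation makes them independent of~$q$.
Then $\E$ is the equation for~$P$.
If $p_2\ne0$, Lemma~\ref{lem:parabolic} applies, so let $p_2=0$.

We have $a_u\ne0$, since $\E_1$ is of affine type.
From $\bD\beta=a_x+a_up$ we get $\beta_u=\beta_{PP}=0$ and $\beta_P\ne0$.
As before we make $\beta=P$. Taking $a$ as the dependent variable, we arrive at~\eqref{eq:CH}.
The equation $\E_2=\E_1^-$ has the dependent variable $R=a_y/a-a$, and
\[
R_x=a(b/a)_a(R+a)+b_y/a,\qquad(1/a)_y=-R/a-1.
\]
So $1/a$ is an adapted variable of~$\E_2$, and $R_x$ is a polynomial in~$1/a$ of degree at most two.
The degree is not two, by Lemma~\ref{lem:parabolic}, because $\E_2^+=\E_1$ is affine in~$q$.
The coefficient of~$R$ now gives $b=b_2a\ln a+b_1a+b_0$, and the remaining terms give $b_2=0$.
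With $\psi$ defined as above, $\psi_{xy}=b_1\psi_y-b_0\psi$ and $P=-\psi_x/\psi$. This is~\eqref{L2}.
\end{proof}

\section{Equations of translation type}\label{sec:transl}

Let $\E$ be of translation type in both directions, with translation variables $P(x,y,u,p)$ and $Q(x,y,u,q)$.
By Lemma~\ref{lem:cases}, $p$ is a polynomial in~$P$ or has at least two nonzero exponents.
Hence either $p$ is affine in~$P$, or $1$, $p$, $p_P$ are linearly independent as functions of~$P$.
The same holds for $q$ and~$Q$.

\begin{proposition}\label{pro:II}
If $F_{pp}F_{qq}=0$, then $\E$ is equivalent to \eqref{L1}, \eqref{N1}, \eqref{N2} or~\eqref{N5}.
\end{proposition}

\begin{proof}
We may assume that $F_{qq}=0$. Then $\bD P$ is affine in~$q$, and a shift of~$P$ makes it a function of $(x,y,u)$.
So $P$ is the dependent variable of~$\E^+$.
By the mirror argument, $\E^+$ has a translation variable~$Q$ in the $y$-direction for which $DQ$ is a function of $(x,y,P)$.
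This $Q$ is a function of $(x,y,u,P)$, and it does not depend on~$P$ because $DQ$ does not contain~$P_1$.
Taking $u=Q$, we see that $\E$ and~$\E^+$ are the two scalar equations obtained from a system
\[
Q_x=\pi(x,y,P),\qquad P_y=\bar\pi(x,y,Q).
\]
We classify these systems, so that mirror arguments are available.

We have $\Phi=\bar\pi_x+\pi\bar\pi_Q$.
A function of $(x,y,P,Q)$ is exact if and only if it equals $R_y+\bar\pi R_P$ for some $R(x,y,P)$. Consequently,
\begin{gather}\label{eq:O}
\mbox{if } G(x,y,P)\bar\pi_Q\equiv0,\mbox{ then } G_P=0,\mbox{ and } G=0\mbox{ unless $\bar\pi$ is affine in }Q.
\end{gather}
We go through the cases of Lemma~\ref{lem:cases}.
In case~(a), \eqref{eq:O} shows that $\pi$ is affine.
In case~(c), it gives $\p_P^2(\p_P-1)\pi=0$, which excludes the exponent~$\gamma$. So this case does not occur.

In case~(b), suppose that $\pi$ is quadratic. Then $\bar\pi$ is affine by~\eqref{eq:O},
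and $\pi\bar\pi_Q=h_2P^2+h_1P+h_0$ with $h_i=h_i(x,y)$ and $h_2\ne0$.
In~\eqref{eq:Psi} we take $w=w_2(x,y)P^2$ with $w_{2y}=h_2$. Then $\Psi_P=h_1-2w_2\bar\pi$.
The $P$-derivative of the relation in Lemma~\ref{lem:CL} is
\[
-2\delta w_2(2h_2P+h_1)-\kappa(h_1-2w_2\bar\pi)=R_y+\bar\pi R_P.
\]
Hence $R_P=2\kappa w_2$ and $R_{yP}=-4\delta w_2h_2$. This gives $w_2=-\kappa/(2\delta)$, contrary to $w_{2y}\ne0$.

Thus each of $\pi$ and~$\bar\pi$ is affine or as in case~(d).
If both are affine, the system is linear and we get~\eqref{L1}.
Otherwise we may assume, after a shift of~$Q$, that $\pi=A_1\e^P+A_2\e^{\ve P}$.
Then $\bar\pi_x=\bD w$ for some $w\in\F_1$, and $\bD w_P=0$. After a shift of~$P$ we have $w=\nu(x)P$.
So $\bar\pi_x=\nu\bar\pi$ and $\Psi=\pi\bar\pi_Q$.
Put $\Pi=A_1\e^P+A_2\e^{\ve P}/\ve$. Lemma~\ref{lem:CL} gives, after rescaling~$\kappa$,
\[
\delta\pi\Pi\,\bar\pi_{QQ}+\big((\delta\Pi)_x+\delta\nu\Pi+(\delta\nu P-\kappa)\pi\big)\bar\pi_Q\equiv0.
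\]
The two summands have no common exponent, so each is exact.
By~\eqref{eq:O}, the second one vanishes. Hence $\nu=0$ and $(\delta\pi)_x=\kappa\pi_P$.
After shifting $P$ by a function of~$x$ and changing~$x$, neither $\pi$ nor $\bar\pi$ depends on~$x$.

If $\bar\pi$ is affine, then $P_{xy}=\bar\pi_Q\pi$ with coefficients depending only on~$y$.
Shifting $P$ by a function of~$y$ and changing~$y$, we get $P_{xy}=f(P)$, which is~\eqref{N1}.
The equation for~$Q$ is equivalent to that for~$P_y$, which is~\eqref{N2}.

Otherwise $\bar\pi=B_1\e^Q+B_2\e^{\bar\ve Q}+B_0$ with $B_i=B_i(y)$.
Since $A_1^2\e^{2P}\bar\pi_{QQ}$ is exact, $\bar\pi_{QQ}$ is a combination of $1$ and~$\bar\pi$.
So $\bar\ve=-1$, and $\ve=-1$ by the mirror argument.
A shift of~$P$ by a function of~$y$ makes $B_0=0$.
The exactness of $A_1^2\e^{2P}\bar\pi$ and $A_2^2\e^{-2P}\bar\pi$ then shows that $A_1$ and~$A_2$ are constants.
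Shifts of $P$ and~$Q$ and changes of $x$ and~$y$ reduce the system to $Q_x=\sinh P$, $P_y=\sinh Q$.
Both of its scalar equations are equivalent to~\eqref{N5}.
\end{proof}

\begin{lemma}\label{lem:normal}
If $F_{pp}F_{qq}\ne0$, then $u$, $P$ and $Q$ can be chosen so that
\begin{gather}\label{eq:I}
u_x=\pi(x,P),\quad u_y=\bar\pi(y,Q),\quad P_y=S\bar\pi',\quad Q_x=S\pi',\qquad S=S(x,y,u)\ne0,
\end{gather}
where primes denote derivatives with respect to $P$ and~$Q$.
\end{lemma}

\begin{proof}
Neither $p$ nor $q$ is affine in its translation variable, since otherwise $F_{pp}=0$ or $F_{qq}=0$.
Hence $(p_P)_{pp}\ne0$ and $(q_Q)_{qq}\ne0$. With $b=\bD P$ and $\bar b=DQ$, we have
\[
F=p_y+p_uq+p_Pb=q_x+q_up+q_Q\bar b.
\]
Applying $\p_p^2\p_q^2$ gives $b_{qq}/(q_Q)_{qq}=\bar b_{pp}/(p_P)_{pp}$.
The common value is a function $S(x,y,u)$, which is nonzero since $F_{qq}=p_Pb_{qq}$.
After shifts of $P$ and~$Q$, we have $b=Sq_Q+b_0$ and $\bar b=Sp_P+\bar b_0$, where $b_0$ and $\bar b_0$ depend on $(x,y,u)$. Then
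\[
p_y+b_0p_P+p_uq=q_x+\bar b_0q_Q+q_up.
\]
So $\p_u$ and $\p_y+b_0\p_P$ preserve the span of $1$ and~$p$ over the functions of $(x,y,u)$.
Their commutator $b_{0u}\p_P$ does too, whence $b_{0u}=0$.
Another shift makes $b_0=0$, and similarly $\bar b_0=0$.

The identity now says that $\p_x+p\p_u$ and $\p_y+q\p_u$ commute for all fixed $P$ and~$Q$.
Fix values $P^0$ and~$Q^0$, and take a common first integral of the two corresponding fields as the new~$u$.
Then $p=0$ at $P=P^0$, and $q=0$ at $Q=Q^0$.
The identity gives $p_y=q_x=0$, and then shows that $p_u/p=q_u/q$ depends on~$u$ only. A change of~$u$ makes this ratio zero.
\end{proof}

For the system~\eqref{eq:I}, put $L=\ln S$. Then $\Phi=(S_x+S_u\pi)\bar\pi'+S^2\pi'\bar\pi''$.
The exact functions of $(x,y,u,P,Q)$ are those of the form $R_y+R_u\bar\pi+R_PS\bar\pi'$ with $R=R(x,y,u,P)$.
If $\deg\mu=1$, then $\mu(\p_P)\pi'\ne0$, and the exactness of $\mu(\p_P)\Phi$ implies
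\begin{gather}\label{eq:second}
\bar\pi''=\bar c\,\bar\pi'+\bar\lambda\bar\pi+\bar m,
\end{gather}
with coefficients depending on~$y$. Here $(\bar\lambda,\bar m)\ne(0,0)$, since $1$, $\bar\pi$, $\bar\pi'$ are independent.

Whenever \eqref{eq:second} holds, we identify $\omega_0+\omega_1\bar\pi+\omega_2S\bar\pi'$, where $\omega_i=\omega_i(x,y,u,P)$,
with the form $\omega_0\,{\rm d}y+\omega_1\,{\rm d}u+\omega_2\,{\rm d}P$, treating $x$ as a parameter.
Exact functions correspond to closed forms. The function $\Phi$ corresponds to
\[
S^2\pi'(\bar\lambda\,{\rm d}u+\bar m\,{\rm d}y)+(L_x+L_u\pi+\bar cS\pi')\,{\rm d}P.
\]
Therefore $\mu$ is the least polynomial for which $\mu(\p_P)$ annihilates the three functions
\begin{gather*}
\mathcal A=\bar\lambda S^2\pi''-\bar cS_u\pi'-L_{uu}\pi-L_{xu},\\
\mathcal B=\bar mS^2\pi''-(\bar cS)_y\pi'-L_{yu}\pi-L_{xy},\\
\mathcal C=\big((\bar\lambda S^2)_y-\bar m(S^2)_u\big)\pi'.
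\end{gather*}
We put $\chi(\xi)=\bar\lambda S^2\xi^2-\bar cS_u\xi-L_{uu}$, so that $\mathcal A=\chi(\p_P)\pi-L_{xu}$.

In cases (c) and (d), the operator $\p_P$ is invertible on~$W$.
So we can choose $w$ in~\eqref{eq:Psi} such that the form of~$\Psi$ has no ${\rm d}P$-term. Then
\[
w_P=L_x+L_u\pi+\bar cS\pi',\qquad\Psi=\sum_{\mu(\alpha)=0}(A_\alpha q+B_\alpha)\e^{\alpha P},
\]
where $\mathcal A=\sum\alpha A_\alpha\e^{\alpha P}$, $\mathcal B=\sum\alpha B_\alpha\e^{\alpha P}$ and $(A_\alpha,B_\alpha)\ne(0,0)$.
The function $Z(\omega_0+\omega_1q)$ corresponds to $(Z\omega_0)\,{\rm d}y+(Z\omega_1)\,{\rm d}u+\omega_1\pi'\,{\rm d}P$,
where $Z$ acts on the $\omega_i$ as $\p_x+\pi\p_u+w\p_P$.

By Lemmas~\ref{lem:cases}(c) and~\ref{lem:CL}, for each root~$\alpha$ of~$\mu$
the component with exponent~$2\alpha$ of $Z\big((A_\alpha q+B_\alpha)\e^{\alpha P}\big)$ is exact.
Put $\tau_\alpha=L_u+\alpha\bar cS$. Up to a nonzero factor in~$\K$, the coefficient of the highest power of~$P$ in this component is
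\[
(B_{\alpha u}+\tau_\alpha B_\alpha)\,{\rm d}y+(A_{\alpha u}+\tau_\alpha A_\alpha)\,{\rm d}u+\alpha A_\alpha\,{\rm d}P.
\]
Since the component is a closed form, we obtain
\begin{gather}\label{eq:AB}
A_{\alpha u}+2\tau_\alpha A_\alpha=0,\qquad2(B_{\alpha u}+\tau_\alpha B_\alpha)=A_{\alpha y}.
\end{gather}

\begin{lemma}\label{lem:noC}
Case {\rm(c)} does not occur for the system~\eqref{eq:I}.
\end{lemma}

\begin{proof}
Suppose that it does. Then \eqref{eq:second} holds. Since $\pi$ has an exponent $\gamma\leqslant-1$, we have
\[
\mathcal C=0,\qquad\chi(\gamma)=0,\qquad\bar mS^2\gamma^2=(\bar cS)_y\gamma+L_{yu}.
\]
If $\bar\lambda=0$, these equations give $S_u=0$ and $\bar c\ne0$.
Then $\bar\pi$ has exactly one nonzero exponent, which is impossible.
So $\bar\lambda\ne0$. Shifting $u$ and scaling~$Q$ by functions of~$y$, we make $\bar m=0$ and $\bar\lambda=1$.
Then $S_y=0$, the coefficient $\bar c$ is constant, $\mathcal B=0$ and $A_1\ne0$.

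Put $t=S_u/S^2$. The equation $\chi(\gamma)=0$ gives
\[
t_u=S(\gamma^2-\bar c\gamma t-t^2),\qquad\chi(\xi)=S^2(\xi-\gamma)(\xi+\gamma-\bar ct).
\]
If the component of $\pi$ with exponent~$1$ is a multiple of~$\e^P$, then $A_1\in\K\,\chi(1)$.
Otherwise $\chi(1)=0$ and $A_1\in\K\,\chi'(1)$.
Thus $A_1\in\K S^2s$, where $s=1+\gamma-\bar ct$ or $s=1$, respectively.
By~\eqref{eq:AB}, $s_u=-S(4t+2\bar c)s$.

If $s_u\ne0$, then $\bar c\ne0$, and substituting the value of~$t_u$ gives
\[
(4t+2\bar c)(1+\gamma-\bar ct)=\bar c(\gamma^2-\bar c\gamma t-t^2).
\]
This is a quadratic equation with constant coefficients, so $t$ is constant, a contradiction.
Hence $s_u=0$ and $t=-\bar c/2$.
Now $t_u=0$ says that $\xi_0=\bar c/(2\gamma)$ is a root of $\xi^2-\bar c\xi-1$. The other root is $(2\gamma-1)\xi_0$.

We have shown that $\bar\pi$ has exactly two nonzero exponents, with the ratio $2\gamma-1\leqslant-3$.
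In the mirror version of Lemma~\ref{lem:cases}, this is possible only in case~(c), with $\bar\gamma=2\gamma-1$.
By the mirror argument, $\pi$ has exactly two nonzero exponents, with the ratio $2\bar\gamma-1=4\gamma-3$.
But these exponents are $1$ and~$\gamma$, and $|4\gamma-3|>|\gamma|\geqslant1$.
\end{proof}

\begin{proposition}\label{pro:I}
If $F_{pp}F_{qq}\ne0$, then $\E$ is equivalent to \eqref{L4}, \eqref{N3} or~\eqref{N4}.
\end{proposition}

\begin{proof}
In case~(a), equation \eqref{eq:second} holds, and $\mathcal A$ and $\mathcal B$ do not depend on~$P$.
If $\deg\pi\geqslant3$, then $1$, $\pi$, $\pi'$, $\pi''$ are independent, so $\bar\lambda=\bar m=0$, which is false.
Hence $\pi$ is quadratic in cases (a) and~(b).
Changing~$x$, and shifting $u$ and transforming $P$ affinely by functions of~$x$, we make $\pi=P^2$ or, in case~(d), $\pi=f(P)$.
We normalize $\bar\pi$ in the same way. Then \eqref{eq:second} always holds,
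and $(\bar c,\bar\lambda,\bar m)$ is $(0,0,2)$, $(0,1,0)$ or $(-1,2,0)$.

First let $\pi=P^2$ and $\bar\pi=Q^2$. Since $\mu$ divides~$\xi^2$, we have $L_{uu}=L_{yu}=0$, and $L_{xu}=0$ by the mirror argument.
Suppose that $S_u\ne0$. Then $\mathcal C\ne0$, so $\mu=\xi^2$.
Taking $w=L_xP+L_uP^3/3$, we get $\Psi=(4S^2-L_{xy})P$.
So $Z\Xi-\kappa\Psi$ is a function of $(x,y,u,P)$ in which $P^2$ has the coefficient $4\delta(S^2)_u\ne0$.
It is not exact, contrary to Lemma~\ref{lem:CL}.
Hence $S=S(x,y)$, and $u_{xy}=4S\sqrt{u_xu_y}$ is~\eqref{L4}.

In the remaining cases we may assume that $\pi=f(P)$.
The component of $Z\Xi-\kappa\Psi$ with exponent~$1$ is a closed form without ${\rm d}P$-term, so it vanishes.
Its coefficient of $P\e^P$ is $\delta\lambda L_x(A_1\,{\rm d}u+B_1\,{\rm d}y)$. Therefore $S_x=0$.

Let $\bar\pi=Q^2$. The mirror version of~$\mathcal A$ is at most linear in~$Q$, so $L_{uu}=0$.
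Then $A_1=0$, and $B_1$ is a nonzero constant multiple of $2S^2-L_{yu}$.
By~\eqref{eq:AB}, $L_u(6S^2-L_{yu})=0$. As $L_{yu}$ does not depend on~$u$, it follows that $S=S(y)$.
A change of~$y$ reduces $u_{xy}=2S(y)g(u_x)\sqrt{u_y}$ to~\eqref{N3}.

Finally, let $\bar\pi$ also be as in case~(d). The mirror argument gives $S_y=0$, so $S=S(u)$.
Each $A_\alpha$ is a nonzero constant multiple of $\chi(\alpha)$, and the first equation in~\eqref{eq:AB} becomes
\[
2\bar\lambda\bar cS^3\alpha^3+(4\bar\lambda-2\bar c^2)SS'\alpha^2-3\bar cS''\alpha=(S''/S)',\qquad\alpha=1,\ve.
\]
If $\ve=\bar\ve=-1$, it reads $(S''/S)'=4SS'$, that is, $S''=2S^3+CS$.
If $\ve=\bar\ve=-2$, the difference of the two equations gives $S''=2SS'+4S^3$.
In both cases we get~\eqref{N4}.
In the mixed case we may assume that $\ve=-1$ and $\bar\ve=-2$.
Then $3S''=4S^3$ and $(S''/S)'=6SS'$, which forces $S=0$. So this case does not occur.
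\end{proof}

\section{Classification}\label{sec:class}

An admissible equation is either of affine type in some direction or of translation type in both.
Propositions~\ref{pro:affine}, \ref{pro:II} and~\ref{pro:I} therefore prove the following.

\begin{theorem}\label{thm:main}
Let $F$ be holomorphic, and let the equation $u_{xy}=F(x,y,u,u_x,u_y)$ have no local characteristic integrals.
Suppose that it admits, on a common domain, a generalized symmetry of $x$-order at least two
and a generalized symmetry of $y$-order at least two.
Then near a generic point it is equivalent to one of the linearizable equations \eqref{L1}--\eqref{L4}
or to one of the equations \eqref{N1}--\eqref{N5}.
\end{theorem}

\begin{corollary}\label{cor:subst}
If an equation as in Theorem~\ref{thm:main} is not equivalent to one of \eqref{L1}--\eqref{L4},
then it is equivalent to an autonomous equation that is mapped to $v_{xy}=\sinh v$ or to $v_{xy}=\e^v+\e^{-2v}$
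by a substitution $v=v(u,u_x,u_y)$.
\end{corollary}

\begin{proof}
Substitutions of this kind are known~\cite{BZ1998,BZP2002,KPZ2012,MS2011}; we give them for completeness.
Put $P=f^{-1}(u_x)$ and $Q=f^{-1}(u_y)$.
For \eqref{N2} and~\eqref{N3}, the function $v=P$ satisfies $v_{xy}=f(v)$ and $v_{xy}=f'(v)/2$, respectively.
For~\eqref{N5}, with $f=\sinh$, the function $v=u+P$ satisfies $v_{xy}=\sinh v$.

For~\eqref{N4}, write $f(v)=k_1\e^v+k_\ve\e^{\ve v}$ and put $v=P+Q+\zeta(u)$. Then
\[
v_{xy}=\sum_{\alpha,\alpha'\in\{1,\ve\}}k_\alpha k_{\alpha'}M_{\alpha\alpha'}\e^{\alpha P+\alpha'Q},\qquad
M_{\alpha\alpha'}=\zeta''+\alpha\alpha'S\zeta'+(\alpha+\alpha')(S'+\alpha\alpha'S^2).
\]
Take $\zeta'=\sqrt{2S'+2S^2+C}$ if $\ve=-1$, and $\zeta'=S+\sqrt{3(S'+S^2)}$ if $\ve=-2$.
The equation for~$S$ gives $M_{1\ve}=0$ and $M_{\alpha\alpha}'=\alpha\zeta'M_{\alpha\alpha}$.
Hence $v_{xy}=C_1\e^v+C_2\e^{\ve v}$ with constants $C_1$ and~$C_2$.
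If $C_1C_2=0$, then $v_{xx}-\alpha v_x^2/2$ is a characteristic integral for $\alpha=1$ or $\alpha=\ve$. So $C_1C_2\ne0$.

In every case, a shift of~$v$ and a scaling of~$x$ normalize the constants.
\end{proof}

\section{Conclusion}\label{sec:concl}

The proof never computes a symmetry in full.
The first integrability condition provides a variable in whose higher derivatives every symmetry is polynomial.
For equations of affine type, the leading part of this polynomial is linear, and the next part leads to the linearization.
For equations of translation type, the leading part is a common symmetry of the equations $v_{xy}=\theta(v)$, $\theta\in W$.
The results of \cite{OP2020} and~\cite{ZS1979} on these equations hold in every order,
and they reduce the general problem to the four cases of Lemma~\ref{lem:cases}.
The hardest case is the one in which $W$ gives only the Liouville equation.
There the second integrability condition holds automatically, and we had to go one weight lower and use both directions together.

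By Noether's theorem, Theorem~\ref{thm:main} also applies to Euler--Lagrange equations of the form~$\E$
that have no characteristic integrals and possess conservation laws with characteristics of order at least two in both directions.

The theorem leaves three questions untouched.
It does not describe the equations that have characteristic integrals.
It does not determine for which coefficients the linear equations behind \eqref{L1}--\eqref{L4} have higher symmetry operators.
Finally, Proposition~\ref{pro:affine} uses a symmetry in one direction only,
and we do not know whether one direction also suffices for equations of translation type.

\footnotesize
\begin{thebibliography}{99}\itemsep=0ex

\bibitem{BZ1998}
Borisov A.B. and Zykov S.A., The dressing chain of discrete symmetries and proliferation of nonlinear equations,
{\it Theoret. and Math. Phys.} {\bf 115} (1998), 530--541.

\bibitem{BZP2002}
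Borisov A.B., Zykov S.A. and Pavlov M.V., Tzitzeica equation and proliferation of nonlinear integrable equations,
{\it Theoret. and Math. Phys.} {\bf 131} (2002), 550--557.

\bibitem{Garifullin2025}
Garifullin R.N., Hyperbolic equations with fifth-order symmetries, arXiv:2512.12789.

\bibitem{GD1975}
Gelfand I.M. and Dikii L.A., Asymptotic behaviour of the resolvent of Sturm--Liouville equations and the algebra of the Korteweg--de Vries equations,
{\it Russian Math. Surveys} {\bf 30} (1975), no.~5, 77--113.

\bibitem{Ibragimov1985}
Ibragimov N.H., {\it Transformation groups applied to mathematical physics}, Reidel, Dordrecht, 1985.

\bibitem{KPZ2012}
Kuznetsova M.N., Pekcan A. and Zhiber A.V., The Klein--Gordon equation and differential substitutions of the form $v=\varphi(u,u_x,u_y)$,
{\it SIGMA} {\bf 8} (2012), 090, arXiv:1111.7255.

\bibitem{MS2011}
Meshkov A.G. and Sokolov V.V., Hyperbolic equations with third-order symmetries,
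{\it Theoret. and Math. Phys.} {\bf 166} (2011), 43--57, arXiv:0912.5092.

\bibitem{MSS1991}
Mikhailov A.V., Shabat A.B. and Sokolov V.V., The symmetry approach to classification of integrable equations,
in {\it What is integrability?}, Springer, Berlin, 1991, pp.~115--184.

\bibitem{Olver1993}
Olver P.J., {\it Applications of Lie groups to differential equations}, 2nd ed., Springer, New York, 1993.

\bibitem{OP2020}
Opanasenko S. and Popovych R.O., Generalized symmetries and conservation laws of (1+1)-dimensional Klein--Gordon equation,
{\it J. Math. Phys.} {\bf 61} (2020), 101515, arXiv:1810.12434.

\bibitem{SW1998}
Sanders J.A. and Wang J.P., On the integrability of homogeneous scalar evolution equations,
{\it J. Differential Equations} {\bf 147} (1998), 410--434.

\bibitem{Sokolov2017}
Sokolov V.V., Symmetry approach to integrability and non-associative algebraic structures, arXiv:1711.10624.

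\bibitem{SS1995}
Sokolov V.V. and Svinolupov S.I., On nonclassical invertible transformations of hyperbolic equations,
{\it European J. Appl. Math.} {\bf 6} (1995), 145--156.

\bibitem{Zhiber1995}
Zhiber A.V., Quasilinear hyperbolic equations with an infinite-dimensional symmetry algebra,
{\it Russian Acad. Sci. Izv. Math.} {\bf 45} (1995), 33--54.

\bibitem{ZS1979}
Zhiber A.V. and Shabat A.B., Klein--Gordon equations with a nontrivial group,
{\it Dokl. Akad. Nauk SSSR} {\bf 247} (1979), 1103--1107.

\bibitem{ZS1984}
Zhiber A.V. and Shabat A.B., Systems of equations $u_x=p(u,v)$, $v_y=q(u,v)$ that possess symmetries,
{\it Dokl. Akad. Nauk SSSR} {\bf 277} (1984), 29--33.

\bibitem{ZhS2001}
Zhiber A.V. and Sokolov V.V., Exactly integrable hyperbolic equations of Liouville type,
{\it Russian Math. Surveys} {\bf 56} (2001), 61--101.

\end{thebibliography}

\end{document}
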